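# Symplectic genus and embedded spheres via ruled models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the four main theorems of B.-H. Li and T.-J. Li on symplectic genus, minimal genus and diffeomorphisms. Rational and irrational ruled manifolds are treated together, by choosing for each class a ruling in which a form of Noether's inequality holds. In these manifolds, the classes of square at least $-1$ represented by spheres, and their orbits under diffeomorphisms, then follow from a single inequality of Taubes. This part uses neither pseudo-holomorphic curves nor a description of the action of the diffeomorphism group on cohomology.

## §1. Introduction

Throughout, $M$ is a closed, connected, oriented smooth $4$-manifold. Symplectic forms and diffeomorphisms respect its orientation, and $K_\omega$ is the canonical class of a symplectic form $\omega$.

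The minimal genus $m(e)$ of a class $e\in H^2(M;\mathbf Z)$ is the least genus of a connected embedded surface dual to $e$. A connected $\omega$-symplectic surface dual to $e$ has positive area and has genus
$$g_\omega(e)=1+\tfrac12(e^2+K_\omega\cdot e).$$
This led B.-H. Li and T.-J. Li [LiL1] to define the symplectic genus
$$\eta(e)=\sup\{g_\omega(e)\mid \omega \text{ symplectic},\ [\omega]\cdot e>0\}.$$
The four theorems below are theirs. The first compares the two genera.

**Theorem A.** *Suppose $M$ admits a symplectic form and $b^+(M)=1$. If $e^2>0$, then $\eta(e)\ge0$, and $\eta(qe)=m(qe)$ for all large integers $q$.*

Call $M$ rational if it is $S^2\times S^2$ or $CP^2\#n\overline{CP}^2$. Call it irrational ruled if it is an $S^2$-bundle over a surface of positive genus, blown up $n\ge 0$ times. For these manifolds more is true.

**Theorem B.** *Suppose $M$ is rational or irrational ruled, and $e$ has positive square or is primitive of square zero. Then $\eta(e)\ge0$, and an explicit algorithm computes $\eta(e)$. If $e^2\ge\eta(e)-1$, then $e$ has a connected symplectic representative, and $m(e)=\eta(e)$.*

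Call a class spherical if a smoothly embedded sphere represents it.

**Theorem C.** *Suppose $M$ is rational or irrational ruled and $e^2\ge-1$. Then $e$ is spherical if and only if either $\eta(e)=0$, or $e=pe'$ with $p\geq2$, $e'^2=0$ and $\eta(e')=0$.*

A class has divisibility $p$ if it is $p$ times a primitive class. Its type is characteristic if it lifts $w_2(M)$, and ordinary otherwise.

**Theorem D.** *Suppose $M$ admits a symplectic form. Two spherical classes with the same square $s\ge-1$, the same divisibility and the same type are related by a diffeomorphism of $M$.*

The proofs in [LiL1] rest on several substantial results that we do not need:

- the Friedman–Morgan theory of $P$-cells and their description of the automorphisms induced by diffeomorphisms [FM1-2];
- Kikuchi's classification of spherical classes up to lattice automorphisms [K];
- the uniqueness of the canonical class and the determination of the symplectic cone [LLiu4];
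- the adjunction inequality in negative square [OS];
- Donaldson's construction of symplectic submanifolds [D].

In their place we use one elementary observation. In a suitable ruled model, if $c$ is the largest multiplicity of $e$ and $K_0$ is the canonical class of the model, then $e+cK_0$ has non-negative coefficients. Pairing this class with $e$ classifies the spheres. Pairing it with $K_0-K_\omega$ computes $\eta(e)$.

The results we quote are stated in Theorems 3.1 and 4.3. All of them predate [LiL1] and also underlie the proofs there. For rational and irrational ruled manifolds, Theorems C and D use only Taubes' inequality, Theorem 3.1(1). The symplectic surfaces in Theorems A and B come, as in [LiL1], from Taubes' existence theorem and wall crossing.

Several of the ideas are borrowed.

- Our reduced classes are a homological version of Iitaka's $\sharp$-minimal models [I]; see also [H] and [CC]. The use of $e+cK_0$ is the classical Noether–Fano argument; see [Is], and [DO] for Noether's inequality applied to $(-1)$-classes.
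- The diffeomorphisms in §2 are of the kind used by Wall [W]. Playing a reflection against the canonical class is a device from [FM2] and [L].
- The closest precedents reduce a class and then apply a numerical genus bound. This was done for $b^-\le9$ by B.-H. Li [Li], Strle [S] and Dai–Ho–Li [DHL].

Further work on reduced classes appears in [LiL2], and in papers of Zhao–Gao–Qiu and Zhao–Gao described in the survey [DL]. The contribution here is one short argument that covers every base genus, every number of blow-ups and every square at least $-1$.

**Convention.** Classes are identified with their Poincaré duals. The class $e$ is never torsion, since otherwise neither $\eta(e)$ nor the divisibility is defined.

In §2 we put a class into normal form and prove the basic inequality, without gauge theory. In §3 we compute the symplectic genus and prove Theorems A and B. In §4 we prove Theorems C and D.

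## §2. Ruled models and reduced classes

In this section $M$ is rational or irrational ruled, and is not $CP^2$. Over a surface of genus $h\ge0$ there are two oriented $S^2$-bundles, trivial and twisted, and we fix one copy of each. A **model** of $M$ is a diffeomorphism
$$M\cong S\# n\overline{CP}^2,$$
where $S$ is one of these bundles. The Betti numbers of $M$ determine $h$ and $n$.

A model gives a fiber class $T$ and exceptional classes $E_1,\dots,E_n$. Let $U$ be the rational class with $U^2=U\cdot E_i=0$ and $U\cdot T=1$. A section of square $s$ has class $U+\frac s2T$. Here $s$ takes every even value if $S$ is trivial, and every odd value if $S$ is twisted. We write
$$e=aU+bT-\sum_{i=1}^n c_iE_i,\qquad e^2=2ab-\sum c_i^2 .$$
The numbers $a$ and $c_i$ are integers. So is $b$ if $S$ is trivial, and so is $b-a/2$ if $S$ is twisted.

View the model as a blown-up ruled complex surface. For $0<\epsilon\ll\delta\ll1$ it has Kähler forms in the classes $T+\delta U-\epsilon\sum E_i$, which we call **standard forms**. Their classes come arbitrarily close to $T$, and their canonical class is
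$$K_0=-2U+(2h-2)T+\sum E_i .$$
Put $g_0(e)=1+\frac12(e^2+K_0\cdot e)$. If $a>0$, or if $e$ is $T$ or $E_i$, then some standard form is positive on $e$. Hence in these cases
$$\eta(e)\ge g_0(e).\tag{2.1}$$

The following familiar moves produce new models from a given one.

**(a)** Permute the $E_i$, or change the sign of one of them by complex conjugation on its summand.

**(b)** Replace $(U,T)$ by $(-U,-T)$, by reversing both the base and the fiber of $S$.

**(c)** Make an elementary transformation: blow down the other component of the fiber containing $E_i$. This replaces $E_i$ by $T-E_i$, keeps $T$ and the other $E_j$, and replaces $S$ by the other bundle.

**(d)** If $h=0$ and $S$ is trivial, exchange $U$ and $T$.

**(e)** If $h=0$ and $S$ is twisted, then $S=CP^2\#\overline{CP}^2$, with generators $H=U+\frac12T$ and $E_0=U-\frac12T$. Apply (a) to $E_0,E_1,\dots,E_n$.

**Definition 2.1.** Let $c=\max(0,c_1,\dots,c_n)$. The class $e$ is **reduced** in a model if
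$$a>0,\qquad 0\le c_i\le a/2\ \text{ for } 1\le i\le n,\qquad\text{and}\qquad b\ge a/2+c\ \text{ when } h=0 .$$

This differs from the definition in [LiL1]. Allowing both bundles is what makes the bound $a/2$ attainable.

**Lemma 2.2.** *If $e^2\ge-1$, an explicit finite sequence of moves leads to a model in which one of the following holds.*

1. *$e=pT$ with $p\ge1$.*
2. *$e=E_1$, or $M=CP^2\#\overline{CP}^2$ and $e=E_0$.*
3. *$e$ is reduced.*

*Proof.* By (b) we may assume $a\ge0$. We use induction on $a$.

If $a=0$, then $b$ is an integer and $\sum c_i^2\le1$, so $e=bT$ or $e=bT\pm E_i$. The first gives case 1, after (b) if necessary. For the second, note that
$$bT\pm E_i=(b\pm1)T\mp(T-E_i).$$
So (a) and (c) raise or lower $b$ by one at will, and we reach case 2.

Let $a>0$. The moves (a) and (c) keep $a$, and replace $c_i$ by $-c_i$ and by $a-c_i$ respectively. The latter lowers $|c_i|$ when $c_i>a/2$. So we can arrange $0\le c_i\le a/2$ for all $i$. We are then done unless $h=0$ and $b<a/2+c$, which we now assume.

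We have $2ab=e^2+\sum c_i^2\ge-1$. If $b<0$, this forces $a=1$, $b=-\frac12$ and $e=E_0$. This is case 2, after (e) if $n\geq1$. So let $b\ge0$.

If $S$ is trivial, (d) replaces $a$ by $b$, and $0\le b<a/2+c\le a$.

If $S$ is twisted, write $e=dH-\sum_{i=0}^nc_iE_i$. Then
$$d=b+a/2\ge1,\qquad c_0=b-a/2<c,\qquad a=d-c_0 .$$
By (e) we can replace $c_0$ by $c'=\max(|c_0|,c)$, which exceeds $c_0$. Since $e^2\geq-1$, we have $c'^2\le d^2+1$, and hence $c'\le d$. So $a$ is replaced by $d-c'$, and $0\le d-c'<a$.

In both cases the induction hypothesis applies. ∎

**Lemma 2.3.** *Let $e$ be reduced.*

1. *Suppose $b\ge0$. Let $A=xU+yT-\sum z_iE_i$ with $x\geq0$ and all $z_i\ge0$. Suppose $y\ge0$ if $h\geq1$, and $y\ge-x/2$ if $h=0$. Then $(e+cK_0)\cdot A\ge0$.*
2. *Suppose $e^2\ge-1$ and $g_0(e)\le0$. Then $h=0$, and $e$ is $2U+T$ or $U+\frac s2T$ with $s\ge1$. In particular $g_0(e)=0$.*

*Proof.* 1. We have
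$$(e+cK_0)\cdot A=x\big(b+(2h-2)c\big)+y(a-2c)+\sum z_i(c-c_i).$$
If $h\ge1$, every term is non-negative. If $h=0$, the first two terms add up to at least $x(b-a/2-c)\ge0$.

2\. The hypothesis says $K_0\cdot e\le-(e^2+2)<0$. Suppose $c\ge1$. Then $2ab=e^2+\sum c_i^2\ge0$, so part 1 applies with $A=e$. It gives the contradiction
$$0\le e^2+c\,K_0\cdot e\le e^2-(e^2+2).$$
Hence all $c_i$ vanish, and
$$g_0(e)=(a-1)(b-1)+ha .$$

If $a=1$, then $g_0(e)=h$. So $h=0$ and $b\ge\frac12$.

If $a\ge2$, then $2ab\ge-1$ gives $b\ge0$, so $g_0(e)\ge1+(h-1)a$. Again $h=0$. Now $b\ge a/2\ge1$ and $(a-1)(b-1)\le0$ force $b=1$ and $a=2$. ∎

## §3. Symplectic genus

In this section $b^+(M)=1$. The real classes of positive square form a cone with two components. We use the light cone lemma freely: two non-zero classes in the closure of one component pair non-negatively, and pair to zero only if they are proportional and have square zero.

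An $\omega$-exceptional sphere is an embedded $\omega$-symplectic sphere of square $-1$. Let $SW_\omega(v)\in\Lambda^*H^1(M;\mathbf Z)$ be the Seiberg–Witten invariant, in the symplectic chamber, of the canonical Spin$^c$ structure twisted by a class $v$. We quote the following results. A review of the Seiberg–Witten theory involved is in §§2–3 of [LLiu4].

**Theorem 3.1.** *Let $\omega$ be a symplectic form on $M$, and $K=K_\omega$.*

1. (Taubes' inequality; [T1-2], [LLiu2].) *If $\omega'$ is symplectic and $[\omega']\cdot[\omega]>0$, then $K_{\omega'}\cdot[\omega]\le K\cdot[\omega]$.*

2. (Adjunction inequality; [LLiu2].) *If $e^2\ge0$ and $[\omega]\cdot e>0$, then $m(e)\ge g_\omega(e)$.*

3. (Existence of surfaces; [T3], [LLiu3].) *If $SW_\omega(v)\ne0$, then $[\omega]\cdot v\ge0$. If also $v\ne0$ and $v\cdot E\ge0$ for every $\omega$-exceptional sphere $E$, then $v$ is represented by an embedded, possibly disconnected, $\omega$-symplectic surface whose components of negative square are exceptional spheres.*

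4. (Wall crossing and conjugation symmetry; [KM], [LLiu1], [OT].) *At least one of $SW_\omega(e)$ and $SW_\omega(K-e)$ is non-zero in each of the following cases:*
   - *$e^2-K\cdot e\ge b_1(M)$;*
   - *$M$ is irrational ruled, $e^2-K\cdot e\ge0$, and $(2e-K)\cdot T\ne0$.*

5. ([Liu].) *If there is no $\omega$-exceptional sphere and $M$ is neither rational nor irrational ruled, then $K^2\ge0$ and $K\cdot[\omega]\ge0$.*

By part 2, $\eta(e)\le m(e)$ when $e^2\geq0$. If such a class has a connected $\omega$-symplectic representative, then also $m(e)\le g_\omega(e)\le\eta(e)$, and therefore
$$m(e)=\eta(e)=g_\omega(e).\tag{3.1}$$

A smooth sphere of square $-1$, with class $E$, splits off a summand $\overline{CP}^2$. Complex conjugation on this summand gives a diffeomorphism acting by $v\mapsto v+2(v\cdot E)E$. The pull-back $\omega^E$ of a symplectic form $\omega$ satisfies
$$[\omega^E]\cdot[\omega]=[\omega]^2+2([\omega]\cdot E)^2>0,\qquad K_{\omega^E}=K_\omega+2(K_\omega\cdot E)E.\tag{3.2}$$

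**Proposition 3.2.** *If $e$ is reduced in a model and $e^2\ge0$, then $\eta(e)=g_0(e)$.*

*Proof.* By (2.1) it suffices to show that $K_\omega\cdot e\le K_0\cdot e$ whenever $[\omega]\cdot e>0$. By the light cone lemma, this condition says that $[\omega]$ lies in the component containing the standard forms.

Each $K_\omega\cdot E_i$ is odd. If it is positive, replace $\omega$ by $\omega^{E_i}$. By (3.2) and $c_i\ge0$, this keeps the component and does not decrease $K_\omega\cdot e$. So we may assume $K_\omega\cdot E_i\le-1$ for all $i$. Then the integral class
$$A=\tfrac12(K_0-K_\omega)=xU+yT-\sum z_iE_i$$
has all $z_i\ge0$.

Apply Taubes' inequality to $\omega$ and a standard form $\omega_0$, in both orders. This gives
$$A\cdot[\omega_0]\ge0\ge A\cdot[\omega].$$
Hence $A^2\le0$ by the light cone lemma. Letting $[\omega_0]$ tend to $T$ gives $x\ge0$.

Both canonical classes have square $2\chi(M)+3\sigma(M)$, so $K_0\cdot A=A^2$. In coordinates this reads
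$$2y(x+1)=(2h-2)x+\sum z_i(z_i+1).$$
Thus $y\ge0$ if $h\ge1$. If $h=0$, then $y\ge-x/(x+1)\ge-x/2$, because $x$ is a non-negative integer. Finally $b\geq0$, because $e^2\ge0$. So Lemma 2.3(1) applies, and
$$A\cdot e\ge-c\,K_0\cdot A=-c\,A^2\ge0 .\qquad∎$$

Part 2 of the next proposition is the standard use of Taubes' theorem, as in [Bi] and [LiL1]. Part 1 supplies its hypothesis with no knowledge of the exceptional spheres.

**Proposition 3.3.** *Suppose $e^2\ge0$, $[\omega]\cdot e>0$ and $g_\omega(e)=\eta(e)$. Put $K=K_\omega$.*

1. *$e\cdot E\ge0$ for every $\omega$-exceptional sphere $E$.*
2. *Suppose also that $(K-e)\cdot[\omega]<0$ and that one case of Theorem 3.1(4) holds. If $e^2>0$, or if $e$ is primitive modulo torsion, then $e$ has a connected $\omega$-symplectic representative.*

*Proof.* 1. We have $K\cdot E=-1$. By (3.2) and the light cone lemma, $\omega^E$ is positive on $e$ and has canonical class $K-2E$. Hence $\eta(e)\ge g_{\omega^E}(e)=\eta(e)-e\cdot E$.

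2\. By Theorem 3.1(3), $SW_\omega(K-e)=0$. So $SW_\omega(e)\ne0$ by Theorem 3.1(4). By part 1 and Theorem 3.1(3), an embedded symplectic surface represents $e$.

No component is an exceptional sphere, since such a component would pair to $-1$ with $e$. So the components have non-negative square and positive area, and they are mutually orthogonal. If there were two or more, the light cone lemma would make them, modulo torsion, positive multiples of one integral class of square zero. Then $e$ would have square zero and be divisible modulo torsion, which is excluded. ∎

*Proof of Theorem B.* If $M=CP^2$, complex conjugation lets us assume $e=dH$ with $d>0$, where $H$ is the class of a line. A smooth plane curve and (3.1) give $m(e)=\eta(e)=\frac12(d-1)(d-2)$.

Otherwise apply the algorithm of Lemma 2.2. If it ends with $e=T$, a fiber and (3.1) give $m(e)=\eta(e)=0$. If not, it ends with $e$ reduced. Then $\eta(e)=g_0(e)$ by Proposition 3.2, and this is non-negative by Lemma 2.3(2).

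Suppose in addition that $e^2\ge\eta(e)-1$. Then
$$e^2-K_0\cdot e=2\big(e^2+1-\eta(e)\big)\ge0,\qquad(2e-K_0)\cdot T=2a+2\ne0 .$$
So the first case of Theorem 3.1(4) holds if $h=0$, and the second if $h\geq1$. Since $e\cdot T=a>0$ and $(K_0-e)\cdot T=-2-a<0$, a standard form with class near $T$ is positive on $e$ and negative on $K_0-e$. Proposition 3.3(2) and (3.1) finish the proof. ∎

*Proof of Theorem A.* Since $e^2>0$, every symplectic form or its negative is positive on $e$. For the forms positive on $e$, the integers $g_\omega(e)$ are bounded above by $m(e)$. Choose such an $\omega$ with $g_\omega(e)=\eta(e)$, and put $K=K_\omega$.

This form maximizes $K_\omega\cdot e$, so $g_\omega(qe)=\eta(qe)$ for every $q\ge1$. For large $q$ we have
$$(K-qe)\cdot[\omega]<0,\qquad (qe)^2-K\cdot qe\ge b_1(M).$$
Proposition 3.3(2) and (3.1) give $m(qe)=\eta(qe)$.

It remains to show $\eta(e)\ge0$. By Theorem B we may assume that $M$ is neither rational nor irrational ruled. Blow down a maximal disjoint family $E_1,\dots,E_n$ of $\omega$-exceptional spheres. The result $N$ has no exceptional sphere [Mc], and $K=K_N+\sum E_i$.

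Theorem 3.1(5) gives $K_N^2\ge0$ and $K_N\cdot[\omega]=K_N\cdot[\omega_N]\ge0$. So $K_N\cdot e\ge0$ by the light cone lemma. Each $E_i\cdot e$ is non-negative by Proposition 3.3(1). Hence $K\cdot e\ge0$ and $\eta(e)>0$. ∎

## §4. Spherical classes and their orbits

From §3 we now need only Taubes' inequality and formula (3.2).

**Lemma 4.1.** *Suppose $M$ admits a symplectic form and $b^+(M)=1$. If $e$ is spherical and $e^2\ge-1$, then $\eta(e)\le0$.*

*Proof.* Let $[\omega]\cdot e>0$. Make $e^2+1$ small symplectic blow-ups, and subtract the new exceptional classes from $e$. The resulting class is spherical, by tubing. It has square $-1$, positive area, and the same value of $g_\omega$. So we may assume $e^2=-1$.

By (3.2), Taubes' inequality applies with $\omega'=\omega^e$, and it gives $(K_\omega\cdot e)(e\cdot[\omega])\le0$. As $K_\omega\cdot e$ is odd, it is at most $-1$. That is, $g_\omega(e)\le0$. ∎

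**Theorem 4.2.** *Let $M\neq CP^2$ be rational or irrational ruled, and let $s=e^2\ge-1$. The following are equivalent.*

1. *$e$ is spherical.*
2. *$\eta(e)\le0$.*
3. *In some model, $e$ is one of the following classes.*

| Class | Condition | Square | Divisibility |
|---|---|---|---|
| $E_1$ | $n\geq1$ | $-1$ | $1$ |
| $E_0$ | $h=n=0$, $S$ twisted | $-1$ | $1$ |
| $pT$ | $p\geq1$ | $0$ | $p$ |
| $U+\frac s2T$ | $h=0$ | $s\ge1$ | $1$ |
| $2H$ | $h=0$, $S$ twisted | $4$ | $2$ |

*Proof.* Lemma 4.1 shows that 1 implies 2.

Assume 2. By Lemma 2.2 we may suppose that $e$ is reduced. Then $g_0(e)\le0$ by (2.1). By Lemma 2.3(2), $h=0$ and $e$ is $U+\frac s2T$ with $s\geq1$, or $2U+T$. The latter is $2H$ if $S$ is twisted, and move (d) turns it into $U+2T$ if $S$ is trivial. So 3 holds.

Finally, the listed classes are represented by an exceptional sphere, by $p$ fibers tubed together, by a section over $S^2$, or by a conic. So 3 implies 1. ∎

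*Proof of Theorem C.* Let $M\ne CP^2$. Every class in the table other than $pT$ with $p\ge2$ has $g_0=0$. By (2.1) and Lemma 4.1 it has $\eta=0$. This applies in particular to $T$, so Theorem 4.2 gives the "only if" direction.

Conversely, a class with $\eta=0$ is spherical by Theorem 4.2. If it has square zero, it is a multiple of $T$ in some model, so its multiples are spherical too.

For $CP^2$ we may assume $e=dH$ with $d>0$. The Fubini–Study form gives $\eta(e)\ge\frac12(d-1)(d-2)$. If $d\le2$, then $e$ is spherical, and $\eta(e)=0$ by Lemma 4.1. If $d\ge3$, then $\eta(e)>0$, and $e$ is not spherical by the same lemma. ∎

Outside the rational and ruled cases the spherical classes were known before [LiL1], and we quote the same result as that paper does.

**Theorem 4.3** (T.-J. Li [L], building on Taubes and McDuff). *Suppose $M$ admits a symplectic form and is neither rational nor irrational ruled. Then there is a decomposition $M=N\#n\overline{CP}^2$ such that the only non-torsion spherical classes of square at least $-1$ are the generators $\pm E_1,\dots,\pm E_n$ of the $\overline{CP}^2$ summands.*

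*Proof of Theorem D.* If $M$ is neither rational nor irrational ruled, the diffeomorphisms in move (a) permute the classes of Theorem 4.3 transitively. If $M=CP^2$, the spherical classes are $\pm H$ and $\pm2H$, and complex conjugation changes their signs.

In the remaining cases let $e$ and $e'$ be the two classes. Choose for each a model as in Theorem 4.2. They have the same square and divisibility, and $h$ and $n$ depend only on $M$. So they are given by the same expression in the table.

If the two models use the same bundle $S$, then one model followed by the inverse of the other is a diffeomorphism of $M$ carrying $e$ to $e'$. This can always be arranged:

- If $n=0$, the parity of the intersection form of $M$ determines $S$.
- For $U+\frac s2T$, the parity of $s$ determines $S$. For $2H$, the bundle is twisted.
- For $pT$ with $n\ge1$, and for $E_1$ with $n\ge2$, move (c) at $E_n$ changes $S$ and keeps the expression of the class.
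- For $E_1$ with $n=1$, the class is characteristic exactly when $S$ is trivial. So the type determines $S$.

These cases exhaust the table. ∎
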